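\documentclass[a4paper,12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{defnc}[teo]{Definition}
\newtheorem{coro}[teo]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\fol}{\mathcal{F}}
\newcommand{\gol}{\mathcal{G}}
\newcommand{\nul}{\mathcal{N}}
\newcommand{\pd}[1]{\frac{\partial}{\partial #1}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Topological invariance of complete integrability]{The obstruction to the topological invariance of complete integrability in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the completely integrable foliations by curves on $(\C^3,0)$ for which every topologically equivalent foliation is again completely integrable. They are exactly those for which the closure of the relation ``lying on the same leaf'' has a germ at the origin independent of the neighborhood in which the leaves are taken. Dicritical invariant surfaces are neither necessary nor sufficient for invariance to fail. In particular, a conjecture of Pinheiro and Reis is false, and we give a quadratic counterexample without separatrices. Invariance also fails for isolated singularities.
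\end{abstract}

\maketitle

\section{Introduction}

A germ $\fol$ of foliation by curves on $(\C^n,0)$ is given by the orbits of a holomorphic vector field whose zero set $\Sing(\fol)$ has codimension at least two. Two such germs are topologically equivalent if a germ of homeomorphism of $(\C^n,0)$ matches their singular sets and their leaves. For $n=2$, Mattei and Moussu \cite{M-M} proved that a foliation topologically equivalent to one with a non-constant holomorphic first integral also has such an integral. For meromorphic first integrals this is false, by an example of Suzuki \cite{S2} studied by Cerveau and Mattei \cite{C-M}; further examples are due to Klughertz \cite{Kl}.

For $n=3$, we call $\fol$ \emph{completely integrable} if it has holomorphic first integrals $f,g$ with $df\wedge dg\not\equiv0$. The question is what becomes of the theorem of Mattei and Moussu. C\^amara and Sc\'ardua \cite{C-S} gave criteria for generic non-degenerate singularities, and Rebelo and Reis \cite{R-R} showed that, even in the non-degenerate case, a holonomy with finite orbits is not enough. Rib\'on \cite{Ri} proved that an isolated singularity with closed leaves and finite holonomy is linearizable, and completely integrable, provided that its separatrices are transverse to small spheres and one of them is isolated.

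Pinheiro and Reis \cite{P-R} showed that complete integrability is not a topological invariant in general. Their example contains Suzuki's foliation on a \emph{dicritical} invariant surface, i.e. one carrying infinitely many separatrices. They conjectured that complete integrability is a topological invariant for foliations without such surfaces. Our first result disproves this conjecture.

\begin{teo}\label{counter}
Let $\lambda\in\C\setminus\mathbb{Q}$ and let $\fol$ and $\gol$ be the foliations given, respectively, by
\begin{align*}
X&=x^2\pd{y}+y\pd{z}\,,\\
Y&=\lambda x\Big(x\pd{x}+y\pd{y}\Big)+x(x+y)\pd{y}+y\pd{z}\,.
\end{align*}
They are topologically equivalent, and the only invariant curve through the origin of either one is the singular axis $\{x=y=0\}$. The foliation $\fol$ has the first integrals $x$ and $y^2-2x^2z$, whereas every meromorphic first integral of $\gol$ is constant.
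\end{teo}

The main purpose of this paper is to identify the true obstruction. Given an open neighborhood $U$ of the origin, let $R_U\subset\C^3\times\C^3$ be the closure of the set of pairs of points lying on the same leaf of $\fol|_U$. Clearly $R_V\subset R_U$ if $V\subset U$.

\begin{defnc}
The foliation $\fol$ is \emph{stationary} if the germ of $R_U$ at $(0,0)$ is the same for all sufficiently small $U$.
\end{defnc}

Roughly speaking, two generic points close to the origin that can be joined along a leaf can be joined along a leaf while staying close to the origin. The condition is purely topological, and it gives a complete answer.

\begin{teo}\label{main}
Let $\fol$ be a completely integrable foliation by curves on $(\C^3,0)$. Every foliation topologically equivalent to $\fol$ is completely integrable if and only if $\fol$ is stationary.
\end{teo}

Nothing is assumed about the singular set, the linear part or the reduction of singularities, and the homeomorphisms need not preserve any orientation. The first consequence below is a corrected form of the conjecture.

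\begin{coro}\label{positive}
Suppose that $\fol$ has holomorphic first integrals $f,g$ such that $\{f=g=0\}$ is a curve through the origin, no branch of which lies in $\Sing(\fol)$. Then every foliation topologically equivalent to $\fol$ is completely integrable. The same holds for the completely integrable diagonal linear vector fields with integer eigenvalues.
\end{coro}

Taking $f=f(x,y)$ and $g=z$, we recover the invariance theorem of Mattei and Moussu. The linear field with eigenvalues $(1,1,-1)$ shows that a dicritical invariant surface need not destroy invariance.

The examples in \cite{P-R} and in Theorem~\ref{counter} have curves of singular points. Invariance cannot be restored by excluding them.

\begin{coro}\label{isolated}
Set $L=3x+3y+4z$. The foliation given by
\[
x(8x-L)\pd{x}+y(8y-L)\pd{y}+z(8z-L)\pd{z}
\]
has an isolated singularity and is completely integrable. It is topologically equivalent to a foliation that is not completely integrable.
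\end{coro}

Let us describe the proofs and the earlier ideas they use. Theorem~\ref{counter} is proved in Section~\ref{seccounter}. It relies on the transcendental involution behind Suzuki's example, which now acts on a plane that is not invariant. In Section~\ref{seclocal} we blow up the target of $(f,g)$ until local leaf spaces exist, and we characterize stationary foliations in terms of them. Obtaining local fibrations by blowing up the target is a classical idea, cf. Sabbah \cite{Sa}; for the dependence of images and fibrations on the neighborhood, see Joi\c{t}a and Tib\u{a}r \cite{J-T}. In Section~\ref{secnon} a non-stationary foliation is cut and glued back so as to keep its topology and lose its integrability.

In Section~\ref{secstat} we show that the closed leaf relation of a stationary completely integrable foliation is analytic, and remains so after a topological equivalence. We then form a quotient surface and prove that its central curve can be contracted. The link between first integrals and analytic leaf relations goes back to Kaup \cite{Ka} and Suzuki \cite{S1,S2}; see also \cite{Br}. The corollaries are proved at the end of that section.

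\smallbreak

Throughout, an analytic set is \emph{invariant} if it is preserved by the local flow of the vector field. A \emph{separatrix} is an irreducible germ of invariant curve, centered at a singular point and not contained in the singular set. We often use that a holomorphic map from a pure-dimensional space to a connected normal space is open when the dimension of all its fibers is the difference of the two dimensions.

\section{Construction of a counterexample}\label{seccounter}

Both vector fields in Theorem~\ref{counter} vanish exactly on the $z$-axis. Blowing up this axis gives $\wt\C^2\times\C$, and in the chart $y=ux$ the transformed foliations are generated by
\[
\frac{X}{x}=\pd{u}+u\pd{z}\,,\qquad
\frac{Y}{x}=\lambda x\pd{x}+(1+u)\pd{u}+u\pd{z}\,.
\]
On $\{u\neq0\}$, including $u=\infty$, the fields $X/y$ and $Y/y$ are holomorphic, are tangent to the exceptional divisor, and have $z$-component equal to $1$. Thus the transformed foliations are regular and leave the exceptional divisor invariant. It follows that $\fol$ and $\gol$ have no separatrices.

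Define $\beta(u)=u+O(u^2)$ by $\beta^2/2=u-\log(1+u)$. Near $u=0$, the field $X$ has the first integrals $x$ and $z-u^2/2$, while $Y$ has the first integrals
\begin{equation}\label{localint}
x(1+u)^{-\lambda}\qquad\text{and}\qquad z-\beta(u)^2/2\,.
\end{equation}

\begin{lema}
Every meromorphic first integral of $\gol$ is constant.
\end{lema}

\begin{proof}
Suppose that $H$ is a non-constant one. Since $\{z=0\}$ is not invariant, $H$ restricts to a non-constant meromorphic function on it. Write this restriction as $x^mk(u)+O(x^{m+1})$, with $k\neq0$ rational. After subtracting a constant from $H$, we may assume that $m\neq0$ or that $k$ is not constant.

Let $\iota$ be the germ of involution defined by $\beta\circ\iota=-\beta$. By \eqref{localint}, the points $(x,u,0)$ and $\big(x(1+\iota(u))^{\lambda}(1+u)^{-\lambda},\iota(u),0\big)$ lie on the same local leaf. Hence $k(u)(1+u)^{m\lambda}$ is $\iota$-invariant. So is its logarithmic derivative with respect to $\beta^2/2$, which is the rational function
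\[
r(u)=\frac{1}{u}\Big((1+u)\frac{k'(u)}{k(u)}+m\lambda\Big).
\]
If $r$ were not constant, $\iota$ would be algebraic, and so would be
\[
\exp(\iota(u)-u)=\frac{1+\iota(u)}{1+u}\,.
\]
This is impossible, because the non-constant algebraic function $\iota(u)-u$ has a pole. Since $r(\infty)=0$, we get $r=0$, and $k$ is a constant multiple of $(1+u)^{-m\lambda}$. As $\lambda\notin\mathbb{Q}$, this forces $m=0$ and $k$ constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Only the topological equivalence is left. Near $u=0$, set $\kappa(x,u)=(x(1+u)^{-\lambda},\beta(u))$. The map $\kappa\times\mathrm{id}$ takes the transform of $\gol$ to that of $\fol$ and preserves $z$. Therefore it takes $Y/y$ to $X/y$.

Let $\chi(u)$ be a smooth function equal to $1$ for $|u|\le2\varepsilon$ and to $0$ for $|u|\geq3\varepsilon$, with $d\chi=O(1/\varepsilon)$. For small $\varepsilon$,
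\[
\wh\kappa(x,u)=\big(x\,e^{-\lambda\chi(u)\log(1+u)},\ u+\chi(u)(\beta(u)-u)\big)
\]
extends by the identity to a diffeomorphism of $\wt\C^2=\{z=0\}$. Let $\phi_X^s,\phi_Y^s$ be the flows of $X/y,Y/y$. Near the compact curve lying over the origin, put
\[
h(a)=\begin{cases}(\kappa\times\mathrm{id})(a)&\text{if }|u(a)|<\varepsilon,\\[2pt]
\phi_X^{z(a)}\circ\wh\kappa\circ\phi_Y^{-z(a)}(a)&\text{if }|u(a)|>\varepsilon/2.\end{cases}
\]
The two formulas agree on the overlap. The map $h$ is a local diffeomorphism which is injective on that compact curve, hence on a neighborhood of it. It takes leaves to leaves, and it preserves $z$ and the exceptional divisor. It therefore descends to a topological equivalence between $\gol$ and $\fol$.
\end{proof}

\section{On local leaf spaces}\label{seclocal}

We begin with two elementary lemmas. The first one is classical; related statements appear in \cite{P-R} and \cite{Ri}.

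\begin{lema}\label{zariski}
Let $\Phi$ be a holomorphic map of generic rank two from a connected normal space to a smooth surface, and let $D$ be an irreducible hypersurface sent to a point. After finitely many point blow-ups of the surface, the induced meromorphic map is not constant on $D$.
\end{lema}

\begin{proof}
Near a general point of $D$ the induced maps are holomorphic. As long as $D$ is sent to a point, blow up that point. Each time, the order along $D$ of the pull-back of a local non-vanishing $2$-form decreases. This order is a non-negative integer, so the process stops.
\end{proof}

\begin{lema}\label{slice}
Let $X$ define a foliation on $(\C^3,0)$ whose invariant curves through the origin all lie in an analytic set $Z$ of dimension at most two. There is a polynomial $l$, with $l(0)=0$ and $dl(0)\ne0$, such that a small representative of $T=\{l=0\}$ contains no invariant curve and is transverse to $X$ outside a curve.
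\end{lema}

\begin{proof}
Consider the polynomials $l$ of degree at most two vanishing at the origin. If $a\neq0$ and $X(a)\neq0$, then $l(a)=Xl(a)=0$ are two independent linear conditions on $l$. By a dimension count, for generic $l$ the set $\{l=Xl=0\}$ has dimension at most one and meets $Z\setminus\{X=0\}$ in a countable set. Also, a generic $l$ vanishes on no branch of $\{X=0\}$. An invariant curve in a small representative of $T$ would give an invariant branch of $\{l=Xl=0\}$ at the origin. Such a branch lies in $Z$, which has just been excluded.
\end{proof}

From now on $\fol$ is completely integrable. It is given by a vector field $X$ and has first integrals $\Phi=(f,g):(\C^3,0)\to(\C^2,0)$. On each irreducible component of its critical set $\Phi$ has rank at most one, so it sends that component into a germ of curve. Choose $\delta\neq0$ in the maximal ideal of $\mathcal{O}_{\C^2,0}$ such that
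\[
Z=\{\delta\circ\Phi=0\}
\]
contains the critical set. Then $Z$ is invariant and contains $\Sing(\fol)$ and all separatrices. Fix $l$ as in Lemma~\ref{slice}. The components of $\{Xl=0\}$ on which $\Phi$ has generic rank two will be called \emph{polar surfaces}.

By Lemma~\ref{zariski}, there is a finite, possibly empty, sequence of point blow-ups $\Sigma\to(\C^2,0)$ such that the induced meromorphic map to $\Sigma$ is non-constant
\begin{itemize}
\item on every surface in $\Phi^{-1}(0)$, and
\item on every curve lying over $\Phi^{-1}(0)$ in the normalization of a polar surface.
\end{itemize}
Let $E\subset\Sigma$ be the preimage of the origin. Let $\Gamma$ be the normalization of the graph of $(\C^3,0)\dashrightarrow\Sigma$, and write
\[
p:\Gamma\to(\C^3,0),\qquad \pi:\Gamma\to\Sigma,\qquad K=p^{-1}(0).
\]
The map $p$ is proper and is an isomorphism over the complement of $Z$. The compact set $K$ is finite over $E$, so it is a point or a curve. Near $K$ the fibers of $\pi$ are curves. The flow of $X$ lifts to $\Gamma$ and preserves each of them. We use the same letters for functions and their lifts to $\Gamma$.

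\begin{lema}\label{stein}
Every $k\in K$ has arbitrarily small neighborhoods $M_k$ on which $\pi$ factors through an open holomorphic map $\rho_k:M_k\to Q_k$. Here $Q_k$ is a normal surface, finite over a neighborhood of $\pi(k)$, and outside a curve of $Q_k$ the fibers of $\rho_k$ are connected and project into leaves. The germ of $\rho_k$ does not depend on $M_k$. The germs of holomorphic first integrals at $k$ are the pull-backs of the germs of functions on $Q_k$.
\end{lema}

\begin{proof}
Let $e=\pi(k)$. The branches of $\pi^{-1}(e)$ at $k$ project onto invariant curves through the origin, on which $l$ is not constant. Hence $(\pi,l)$ is finite at $k$. Consider the components of its ramification divisor. Those on which $\pi$ has rank at most one map onto products of a curve of $\Sigma$ with a disc. The others lie in strict transforms of polar surfaces. By the choice of $\Sigma$, their image $\mathcal B$ meets $\{e\}\times\C$ at most at $(e,0)$.

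Choose a small disc $\D$ and then a small neighborhood $O$ of $e$, so that $\mathcal B\subset O\times\D$ is finite over $O$. Let $M_k$ be the component of $(\pi,l)^{-1}(O\times\D)$ containing $k$. It is a finite branched covering of $O\times\D$, with $k$ as the only point over $(e,0)$. Let $\Delta\subset O$ be a curve containing the above curves of $\Sigma$, the preimage of $\{\delta=0\}$, and the discriminant of $\mathcal B\to O$.

Over $O\setminus\Delta$, the fibers of $\pi|_{M_k}$ are branched coverings of $\D$ whose branch points neither collide nor leave $\D$. So they form a locally trivial family of smooth curves. Their connected components form a finite connected covering of $O\setminus\Delta$, which extends to a normal surface $Q_k$ finite over $O$ by \cite{G-R}. The natural map $\rho_k$ extends to $M_k$ by normality. It is open because its fibers are curves.

If $O'\subset O$, and $\D'\subset\D$ is a disc containing the branch points over $O'$, then restricting the fibers over $O'\setminus\Delta$ to $\D'$ does not change their sets of components. This gives the independence of $M_k$. The last assertion follows from the normality of $Q_k$.
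\end{proof}

Since $\rho_k$ is open, we also have, for $a,b\in M_k$,
\begin{equation}\label{samefiber}
p(M_k)\subset U\ \text{ and }\ \rho_k(a)=\rho_k(b)\quad\Longrightarrow\quad(p(a),p(b))\in R_U .
\end{equation}

\begin{lema}\label{generic}
If $M_k$ is small, then $(K\cap M_k)\setminus\{k\}$ is a union of punctured discs, each an unramified covering of a punctured branch of $E$. At any point $k'$ of this set, take coordinates $(u,w)$ on $\Sigma$ with $E=\{w=0\}$. There are an integer $m\ge1$ and a holomorphic function $v$ near $k'$, with $v^m=w$, such that $\rho_{k''}=(u,v)$ for all $k''\in K$ near $k'$.
\end{lema}

\begin{proof}
The first assertion holds because $K\to E$ is finite. If $M_k$ is small, then $\Delta=\{w=0\}$ near $\pi(k')$, and $\mathcal B\cap\{w=0\}\subset\{l=0\}$ near $(\pi(k'),0)$. Thus $Q_{k'}$ is a connected covering of a bidisc branched at most along $\{w=0\}$, and it has coordinates $(u,v)$ with $v^m=w$.

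Let $k''\in K\cap M_{k'}$. The branch points over a small bidisc $O''$ about $\pi(k'')$ lie in an arbitrarily small disc $\D''$. So the general fibers of the part of $M_{k'}$ over $O''\times\D''$ still have $m$ components. These are distinguished by $v$ and permuted cyclically by the monodromy. That part is therefore connected, and it can be taken as $M_{k''}$.
\end{proof}

For $k'\in K\cap M_k$, the germ of $\rho_k$ at $k'$ factors through a finite map of germs $Q_{k'}\to Q_k$. We say that $k$ is \emph{good} if, for small $M_k$, all these maps are isomorphisms and $\rho_k$ is injective on $K\cap M_k$.

\begin{prop}\label{good}
The foliation $\fol$ is stationary if and only if every point of $K$ is good.
\end{prop}

\begin{proof}
The pairs lying on a common leaf of $V\setminus Z$ are dense in $R_V$. We shall also use the following consequence of the properness of $p$.

\smallbreak
$(*)$ Given $e\in E$ and disjoint neighborhoods of the finitely many points of $K\cap\pi^{-1}(e)$, there is a neighborhood $V$ of the origin such that every leaf of $V\setminus Z$ whose $\pi$-value is close to $e$ lifts into one of those neighborhoods.
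\smallbreak

Suppose that all points are good. By $(*)$ and the compactness of $E$, there are a neighborhood $U$ and finitely many compact sets, each contained in some $M_k$ as in the definition of a good point, such that every leaf of $U\setminus Z$ lifts into one of them. Assume that $R_V$ and $R_U$ have different germs for some $V\subset U$. Then there are pairs $(a_n,b_n)\notin R_V$ tending to $(0,0)$ and lying on common leaves of $U\setminus Z$. Along a subsequence, their lifts converge to points $k',k''$ of one $K\cap M_k$ and satisfy $\rho_k(a_n)=\rho_k(b_n)$. As $k$ is good, $k'=k''$ and $\rho_{k'}(a_n)=\rho_{k'}(b_n)$ for large $n$. Taking $M_{k'}\subset p^{-1}(V)$, we contradict \eqref{samefiber}.

Suppose now that $k$ is not good. Given $U$, take $M_k\subset p^{-1}(U)$. Since $\rho_k$ is open, there are $k',k''\in K\cap M_k$ and sequences $a_n\to k'$, $b_n\to k''$ outside $p^{-1}(Z)$ with $\rho_k(a_n)=\rho_k(b_n)$, such that either $k'\neq k''$, or $k'=k''$ and $\rho_{k'}(a_n)\neq\rho_{k'}(b_n)$. By \eqref{samefiber}, the pairs $(p(a_n),p(b_n))$ belong to $R_U$. Apply $(*)$ at $\pi(k')$, with neighborhoods given by Lemma~\ref{stein}. We get $V\subset U$ such that, for large $n$, no pair close to $(p(a_n),p(b_n))$ lies on a leaf of $V$. Hence $R_V$ and $R_U$ have different germs.
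\end{proof}

\section{On non-stationary foliations}\label{secnon}

In this section we prove one half of Theorem~\ref{main}.

\begin{prop}\label{twist}
If $\fol$ is completely integrable and not stationary, it is topologically equivalent to a foliation that is not completely integrable.
\end{prop}

By Proposition~\ref{good}, some $k\in K$ is not good. Take $M_k$ as in Lemma~\ref{generic}. There is $k'\in(K\cap M_k)\setminus\{k\}$ for which one of the following holds:
\begin{itemize}
\item[(A)] $\rho_k(k')=\rho_k(k'')$ for some $k''\neq k'$ in $K\cap M_k$;
\item[(B)] the degree $d$ of $Q_{k'}\to Q_k$ is greater than one.
\end{itemize}
Let $(u,v)$ be the coordinates of $Q_{k'}$ given by Lemma~\ref{generic}, with $u(k')=0$. In both cases $(u,v^d)$ are coordinates of $Q_k$ at $\rho_k(k')$. Fix a small neighborhood $M=M_{k'}$ meeting $K$ in the disc $\{|u|<4r\}$, and let $K_0\subset K\cap M$ be the closed disc $\{|u|\le r\}$. The failure of $k$ to be good is used only through the next lemma.

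\begin{lema}\label{continuation}
Let $H$ be a first integral of $X$ which is holomorphic near $K\setminus K_0$. Write $H=\sum_jh_j(u)v^j$ along the annulus $\{r<|u|<2r\}$ of $K\cap M$. Then $h_j=0$ unless $d$ divides $j$. In case {\rm(A)}, every $h_j$ extends holomorphically to $\{|u|<2r\}$.
\end{lema}

\begin{proof}
The pairs $(k_1,k_2)$ of points of $(K\cap M_k)\setminus\{k\}$ with $\rho_k(k_1)=\rho_k(k_2)$ form finitely many punctured discs centered at $(k,k)$, unramified over $E$. Remove the pairs with $k_1\in K_0$ or $k_2\in K_0$. This removes finitely many disjoint closed discs, so each punctured disc stays connected.

For the remaining pairs, consider the condition that the germs of $H$ at $k_1$ and $k_2$ be pull-backs of one and the same germ on $Q_k$. By Lemma~\ref{generic}, it is locally expressed by linear relations between the coefficients of the two expansions of $H$, which are holomorphic in $u$. So it is open and closed, by the identity principle. It holds near $(k,k)$ by Lemma~\ref{stein}, and therefore it always holds.

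The pairs $(k_1,k_1)$ with $k_1$ in the annulus give the first assertion. In case (A), pair the annulus with the corresponding annulus about $k''$. This identifies the non-zero $h_j$, up to constants, with coefficients of $H$ about $k''$. These are holomorphic on the whole disc.
\end{proof}

Next we need a symmetry of $\fol$. By the Nullstellensatz, some power $(\delta\circ\Phi)^{n_0}$ lies in the ideal of $2\times2$ minors of $d\Phi$. Cramer's rule gives a holomorphic vector field $\xi_0$ with $\xi_0f=(\delta\circ\Phi)^{n_0}$ and $\xi_0g=0$. Put $\xi=(\delta\circ\Phi)^n\xi_0$, where $n$ is so large that
\begin{itemize}
\item the coefficients of $\xi$ lie in $\mathfrak m I$, where $\mathfrak m$ is the maximal ideal and $I$ is generated by the coefficients of $X$;
\item the field $\delta^{n+n_0}\partial/\partial f$ lifts holomorphically to $\Sigma$ and vanishes on the preimage of $\{\delta=0\}$.
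\end{itemize}
The flow $\varphi^s$ of $\xi$ then lifts to $\Gamma$ and fixes $p^{-1}(Z)$ pointwise. In particular it is defined near $K$ for $|s|\le2$. It takes fibers of $\pi$ to fibers of $\pi$, so it preserves $\fol$. Since $\xi u$ and $\xi w$ are functions of $(u,w)$ divisible by $w$, the field $\xi$ acts on the functions of $(u,v)$. This action preserves the ideal $(v)$ and the subring of functions of $(u,v^d)$.

Let $\B$ be a small ball about the origin. Cover $p^{-1}(\B)$ by the open sets
\[
\Omega_1=p^{-1}(\B)\cap M\cap\{|u|<2r\},\qquad
\Omega_2=p^{-1}(\B)\setminus\big(M\cap\{|u|\le r\}\big),
\]
and let $\Omega=\Omega_1\cap\Omega_2$. On $M$, let $\chi$ be a smooth function of $u$, equal to $1$ for $|u|\le4r/3$ and to $0$ for $|u|\ge5r/3$. As $\B$ is small, the boundary of $M$ meets $p^{-1}(\B)$ only where $|u|=4r$, so $\chi$ extends by zero to $p^{-1}(\B)$. Note that $\chi$ is constant on leaves. We write $H^\infty$ for the Banach space of bounded holomorphic functions.

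\begin{lema}\label{cousin}
For every large $N$, there are bounded linear operators $L_i:H^\infty(\Omega)\to H^\infty(\Omega_i)$ such that $L_1\kappa-L_2\kappa=v^N\kappa$ on $\Omega$.
\end{lema}

\begin{proof}
On $M$, the form $w^c\,du$ is a holomorphic combination of $df$ and $dg$ for some $c$. So for $N\geq mc$ the form $\alpha=v^N\kappa\,\bar\partial\chi$, viewed on $\B\setminus Z$, is bounded by a constant times $\|\kappa\|$. It is $\bar\partial$-closed on $\B\setminus Z$, hence on $\B$, since it is bounded and $Z$ is analytic. On the ball, the equation $\bar\partial b=\alpha$ has a linear solution operator which is bounded for the supremum norms \cite{Ke}. Set
\[
L_1\kappa=b+(1-\chi)v^N\kappa,\qquad L_2\kappa=b-\chi v^N\kappa .
\]
These functions are bounded and holomorphic off $p^{-1}(Z)$. They extend across this set because $\Gamma$ is normal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{twist}]
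Fix a large $N\equiv1\pmod d$ and consider the first integral
\[
\tau=v^Ne^{1/u}\qquad\text{on }M\cap\{u\neq0\}.
\]
For small $\varepsilon>0$, we are going to glue $\Omega_1$ to $\Omega_2$ by the map $\Theta(a)=\varphi^{\varepsilon\tau(a)}(a)$, which preserves $\fol$.

If $\B$ is small, then $\tau(\varphi^s(a))=v(a)^Nc(a,s)$, with $c$ bounded and holomorphic on $\Omega\times\{|s|<2\}$. For small $\varepsilon$, the map $\kappa\mapsto\varepsilon\,c(\cdot,L_2\kappa(\cdot))$ is a contraction of a small closed ball of $H^\infty(\Omega)$. Let $\kappa$ be its fixed point and put
\[
\tau_i=L_i\kappa,\qquad\psi_i(a)=\varphi^{\tau_i(a)}(a).
\]
We may assume $|\tau_i|<1/2$. On $\Omega$ we have $\tau_1=\tau_2+\varepsilon\,\tau\circ\psi_2$, and hence
\begin{equation}\label{split}
\psi_1=\Theta\circ\psi_2 .
\end{equation}
The map $\psi_i$ fixes $K\cap\Omega_i$ pointwise and is invertible near this set. Indeed, its inverse sends $a$ to $\varphi^s(a)$, where $s$ solves $s+\tau_i(\varphi^s(a))=0$, and the implicit function theorem applies because $\xi\tau_i=0$ on $K$.

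A direct computation shows that $d\psi_i$ sends the vector field
\[
X+\mu_i\xi,\qquad \mu_i=-\frac{X\tau_i}{1+\xi\tau_i},
\]
to a field tangent to $\fol$. By \eqref{split}, these two fields define the same foliation on $\Omega$. Since $X$ and $\xi$ are generically independent, $\mu_1=\mu_2$ there. We obtain a holomorphic function near $K$, which descends to a holomorphic germ $\mu$ on $(\C^3,0)$. Let $\gol$ be the foliation of $X'=X+\mu\xi$. By Nakayama's lemma the coefficients of $X'$ generate $I$, so $\Sing(\gol)=\Sing(\fol)$. Moreover $X'=X$ on $Z$.

\smallbreak
{\bf Claim 1:} $\gol$ is topologically equivalent to $\fol$.
\smallbreak

Near $K$, define a continuous function $\theta$, equal to $\tau_1$ off $\Omega_2$, to $\tau_2$ off $\Omega_1$, and to $\tau_2+\varepsilon(\chi\tau)\circ\psi_2$ on $\Omega$. Put $h(a)=\varphi^{\theta(a)}(a)$. The function $s\mapsto\theta(\varphi^s(a))$ is smooth, and its derivative tends uniformly to zero as $a$ tends to $K$. By the contraction principle, $s+\theta(\varphi^s(a))=0$ has a unique solution with $|s|\le1$, which depends continuously on $a$. Thus $h$ is a homeomorphism between neighborhoods of $K$. It is the identity on $p^{-1}(Z)$, so it descends to a germ of homeomorphism of $(\C^3,0)$.

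On $Z$ the two foliations coincide. Off $Z$, the restriction of $h$ to a plaque of $\gol$ is the composition of some $\psi_i$ with some $\varphi^s$, where $s$ is constant. So $h$ maps this plaque injectively into a leaf of $\fol$, and the image is open in that leaf by invariance of domain. Since leaves are connected, $h$ takes leaves onto leaves.

\smallbreak
{\bf Claim 2:} $\gol$ is not completely integrable.
\smallbreak

Let $H$ be a holomorphic first integral of $\gol$. Then $H_i=H\circ\psi_i^{-1}$ is a first integral of $X$ near $K\cap\Omega_i$, and $H_2=H_1\circ\Theta$ by \eqref{split}. In the expansion of $H_1$ in powers of $v$, all coefficients are holomorphic on $\{|u|<2r\}$. Suppose that $\xi H_1\neq0$ and let $c_0(u)v^\nu$ be its first non-zero term. Along the annulus,
\begin{equation}\label{difference}
H_2-H_1=\sum_{j\geq1}\frac{(\varepsilon\tau)^j}{j!}\,\xi^jH_1
=\varepsilon\,c_0(u)\,e^{1/u}\,v^{N+\nu}+O(v^{N+\nu+1}).
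\end{equation}
So the coefficient of $v^{N+\nu}$ in $H_2$ does not extend holomorphically to the disc. In case (A) this contradicts Lemma~\ref{continuation}.

In case (B), that lemma says that $H_2$ is a function of $(u,v^d)$, and then so is $\xi H_2$. By \eqref{difference}, the first non-zero term of $\xi H_2$ is $c_0(u)v^\nu$, so $d$ divides $\nu$. Therefore $d$ does not divide $N+\nu$, and the coefficient in question is zero. This is again a contradiction.

Thus $XH_1=\xi H_1=0$ for every first integral $H$ of $\gol$. As $X$ and $\xi$ are generically independent, any two first integrals have proportional differentials.
\end{proof}

\section{On stationary foliations}\label{secstat}

We now assume that $\fol$ is completely integrable and stationary, and that $h$ is a topological equivalence from $\fol$ to a foliation $\gol$. Objects attached to $\gol$ will carry a prime.

We need the following form of the theorem of Thullen, Remmert and Stein \cite{R-S}. Let $A$ be a connected closed submanifold of a complex manifold $O$, and let $S$ be an analytic subset of $O\setminus A$ of pure dimension $n\geq\dim A$. Then $\overline S$ is analytic in $O$ if $\dim A<n$, and also if $\overline S$ is analytic (possibly empty) near one point of $A$. In particular, $h$ and $h^{-1}$ take separatrices to separatrices, and invariant analytic curves to invariant analytic curves.

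The first difficulty is that $h(Z)$ need not be analytic, and we have no control on its Hausdorff dimension. The next lemma gets around this. Its proof uses the classical moment condition for boundaries of analytic curves, cf. \cite{We}.

\begin{lema}\label{separatrices}
Consider any foliation by curves on an open set $U\subset\C^3$. Let $\Xi$ be the union of the singular set and of the leaves containing a punctured separatrix. Then $\Xi$ is a countable union of locally closed complex submanifolds.
\end{lema}

\begin{proof}
Fix a ball $O\subset U$ and a disc $\D\subset\C$, both with rational center and radius, a coordinate function $\zeta$, and an integer $n\ge1$. There are countably many such choices. Fix also a base point $b\in\partial\D$. Let $A_0$ be the open set of points $t\in O\cap\{\zeta=b\}$ at which $\partial\D$, traveled $n$ times, lifts to a path $\gamma_t$ that lies in a leaf, stays in $O$, and along which the foliation is transverse to the fibers of $\zeta$. The conditions that $\gamma_t$ be closed and that $\int_{\gamma_t}P\,d\zeta=0$ for all polynomials $P$ define an analytic subset $A_1\subset A_0$.

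For $t\in A_1$, the sum of the values of $P$ at the $n$ points of $\gamma_t$ over a point of $\partial\D$ extends holomorphically to $\D$. The extension is a Cauchy integral, so it is holomorphic in $t$. These sums generate the coordinate ring of the $n$-th symmetric power of $\C^3$. We thus obtain an analytic family of curves $C_t$, $t\in A_1$, which are $n$-sheeted over $\D$ and are bounded by $\gamma_t$. By the maximum principle $C_t\subset O$. Each irreducible component of $C_t$ contains an open piece of the leaf of $t$. Hence $C_t$ lies in this leaf, except for finitely many singular points of the foliation.

By the proper mapping theorem, the set $A_2$ of those $t\in A_1$ for which $C_t$ meets the singular set is analytic. It is contained in $\Xi$. Conversely, every separatrix is, near its center, one of these curves for suitable $O,\D,\zeta,n$. So $\Xi$ is the union of the singular set and of the saturations of countably many analytic subsets $A_2$ of transversals. The lemma follows because the holonomy pseudogroup is countably generated.
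\end{proof}

Since $\fol$ is stationary, we can choose small balls $W\subset V\Subset U$ such that $R_U$ and $R_V$ agree on $W\times W$. Put
\[
R=R_U\cap(W\times W),\qquad W^\circ=W\setminus Z,\qquad R^\circ=R\cap(W^\circ\times W).
\]
Note that $W^\circ$ is open, dense and invariant, and contains neither the origin nor singular points. The \emph{class} of $a\in W^\circ$ is the intersection with $W$ of its leaf in $U$. It is a closed analytic curve in $W$.

\begin{prop}\label{analytic}
The following properties hold for $\fol$. They also hold for $\gol$, when $U,W,W^\circ,R$ are replaced by their images under $h$.
\begin{itemize}
\item[(i)] $R^\circ$ is dense in $R$ and consists of the pairs of points of $W^\circ$ in the same class.
\item[(ii)] Every sequence in $W^\circ$ tending to the origin has a subsequence whose classes accumulate only on an invariant analytic curve.
\item[(iii)] $R$ is an analytic subset of $W\times W$ of pure dimension four.
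\end{itemize}
\end{prop}

\begin{proof}
Leaves outside $Z$ whose $\pi$-values converge to $e\in\Sigma$ accumulate only on the invariant curve $C_e=p(\pi^{-1}(e))$. This gives (ii).

Let $\Xi\subset Z$ be the set of Lemma~\ref{separatrices} for $\fol|_U$. We claim that
\begin{equation}\label{offXi}
(a,b)\in R,\ a\notin\Xi\quad\Longrightarrow\quad a\text{ and }b\text{ lie on the same leaf of }U.
\end{equation}
Indeed, $(a,b)$ is a limit of pairs joined by paths in leaves of $V\setminus Z$. A subsequence of these paths converges in the Hausdorff metric to a connected compact subset of some $C_e\cap U$, which contains $a$ and $b$. As $a\notin\Xi$, the irreducible component of $C_e\cap U$ through $a$ contains no singular point of $\fol$. It is therefore both a leaf and a connected component of $C_e\cap U$. This proves \eqref{offXi}, and (i) follows.

The set $R^\circ$ is closed in the $4$-dimensional manifold $\{\Phi(a)=\Phi(b)\}\cap(W^\circ\times W^\circ)$, and it is open there by holonomy. Hence its closure $R$ is a union of irreducible components of $\{\Phi(a)=\Phi(b)\}$. This proves (iii) for $\fol$, and shows that $R\setminus R^\circ$ is analytic of dimension at most three.

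Properties (i) and (ii) pass to $\gol$ at once. It remains to prove that the closed set $R'=(h\times h)(R)$ is analytic. Near each of its points, $R'^\circ$ is a topological $8$-manifold which contains a complex $4$-manifold through that point, namely the set of pairs related by a holonomy map of $\gol$. By invariance of domain, $R'^\circ$ is a complex manifold. So the closed set $P\subset R'$ of points near which $R'$ is not analytic has topological dimension at most six.

By \eqref{offXi} and symmetry, $R'$ lies in the union of $\Xi'\times\Xi'$ and the set of pairs on a common leaf of $\gol$. The set $\Xi'=h(\Xi)$ has empty interior, so Lemma~\ref{separatrices} writes it as a countable union of submanifolds of dimension at most two. Hence $R'$ is covered by countably many complex submanifolds of dimension at most four.

Suppose that $P\neq\emptyset$. By Baire's theorem there are an open set $O$ meeting $P$ and a connected closed submanifold $A\subset O$, with $\dim A\le4$, such that $P\cap O\subset A$. The set $S=(R'\cap O)\setminus A$ is analytic of pure dimension four in $O\setminus A$. If $\dim A<4$, then $R'\cap O=\overline S$ is analytic. If $\dim A=4$, then $A\setminus P$ is dense and connected, since $P$ has topological codimension at least two in $A$. Near its points $\overline S$ is analytic, so $\overline S$ is analytic in $O$. The analytic subset $R'\cap(A\setminus P)$ of $A\setminus P$ is either nowhere dense or everything. Accordingly, $R'\cap O$ equals $\overline S$ or $\overline S\cup A$. In every case $P\cap O=\emptyset$, a contradiction.
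\end{proof}

The next proposition uses only (i)--(iii), so it applies to both foliations. Let
\[
\nul=\{a\in W:(a,0)\in R\}.
\]
This analytic set is invariant and contains the separatrices at the origin. It is disjoint from $W^\circ$, so $\dim\nul\le2$.

\begin{prop}\label{quotient}
After shrinking $W$, there are a normal surface $Q$, a compact connected analytic subset $J\subset Q$ of dimension at most one, and a meromorphic map $\rho:W\dashrightarrow Q$, with graph $\Lambda$, such that:
\begin{itemize}
\item[(a)] $\Lambda\to W$ is a proper modification whose fiber over the origin is $\{0\}\times J$;
\item[(b)] the fibers of $\Lambda\to Q$ are invariant curves;
\item[(c)] $(a,b)\in R$ if and only if $(a,q),(b,q)\in\Lambda$ for some $q\in Q$;
\item[(d)] $J$ is a curve if and only if $\nul$ contains a surface through the origin.
\end{itemize}
\end{prop}

\begin{proof}
Take $T=\{l=0\}$ from Lemma~\ref{slice}, applied to the union of $\nul$ and the singular set. Classes meet $T$ in discrete sets, and $T\cap W^\circ$ is dense in $T$ because $T$ is generically transverse to the foliation. We shall obtain $Q$ as a quotient of a modification of $T$.

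\smallbreak
{\bf Step 1:} Given a neighborhood $T_1$ of the origin in $T$, the class of every $a\in W^\circ$ close to the origin meets $T_1$.
\smallbreak

Otherwise there are $a_n\to0$ whose classes miss $T_1$ and, by (ii), accumulate only on an invariant curve $C$. Choose a small ball, meeting $T$ inside $T_1$, whose boundary misses the discrete set $C\cap T$. On the part of these classes lying in the boundary sphere, $|l|$ is bounded below uniformly for large $n$. Since $l(a_n)\to0$, the minimum modulus principle gives a zero of $l$ on the class of $a_n$ inside the ball. This is a contradiction.

\smallbreak
A \emph{model} is a normal surface $\wt T$ with a proper modification $\wt T\to T$ which is an isomorphism away from the origin. We write $F$ for its fiber over the origin, and $\wt R$ for the closure of $R^\circ\cap(T\times T)$ in $\wt T\times\wt T$. The set $R^\circ\cap(T\times T)$ has pure dimension two and discrete fibers over $T$. So $\wt R$ is a union of $2$-dimensional irreducible components of the preimage of $R$, and both projections have generic rank two on each of them.

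\smallbreak
{\bf Step 2:} For some model, both projections $\wt R\to\wt T$ have discrete fibers near $F\times F$.
\smallbreak

By a \emph{divisor} we mean either an irreducible germ of curve in $(T,0)$ or an irreducible exceptional curve of a model, identified with its strict transforms. Two divisors $E_1,E_2$ are \emph{related} if, in a model containing both, $\wt R\cap(E_1\times E_2)$ contains an irreducible germ of curve, at a point of $F\times F$, on which neither projection is constant. This does not depend on the model.

Each divisor $E_1$ is related to finitely many divisors. To see this, fix a model containing $E_1$. The normalization of $\wt R$ contains finitely many germs of curves, along the preimage of $F\times F$, which the first projection maps non-constantly into $E_1$. By Lemma~\ref{zariski}, the second projection attaches one divisor to each of them. These are all the divisors related to $E_1$.

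Next, suppose that $E_1$ is related to $E_2$, that $E_2$ is related to $E_3$, and that $E_2,E_3$ are exceptional. We claim that $E_1$ is related to $E_3$. Work in a model containing all three, and let $C_{12},C_{23}$ be the corresponding curves. We may take $C_{23}$ compact, so that it maps onto $E_2$. At all but finitely many points $(t_2,t_3)$ of $C_{23}$, the first projection of $\wt R$ is finite, hence open. Given such a point and $(t_1,t_2)\in C_{12}$, approximate $(t_1,t_2)$ by pairs $(t_1^n,t_2^n)\in R^\circ$. Openness gives $t_3^n\to t_3$ with $(t_2^n,t_3^n)\in R^\circ$. By (i), $(t_1^n,t_3^n)\in R^\circ$, so $(t_1,t_3)\in\wt R$. Thus $\wt R$ contains the composite of the correspondences $C_{12}$ and $C_{23}$, which proves the claim.

Let $\mathcal E$ be the set of exceptional divisors related to some germ of curve in $T$. Such a germ lies in $\nul\cap T$, which has finitely many branches. So $\mathcal E$ is finite. By the claim, every exceptional divisor related to a member of $\mathcal E$ belongs to $\mathcal E$. Let $\wt T$ be the model whose exceptional curves are exactly the members of $\mathcal E$; it is obtained from a smooth model by contracting the other curves \cite{Gr}.

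Suppose that the second projection contracts a germ of curve of $\wt R$ at a point of $F\times F$. The first projection maps this germ non-constantly into a divisor $E_1$, which is a curve of $T$ or a member of $\mathcal E$. By Lemma~\ref{zariski}, applied to the normalization of $\wt R$, the divisor $E_1$ is related to an exceptional divisor that does not appear in $\wt T$. This contradicts the choice of $\mathcal E$. Step 2 follows by symmetry.

\smallbreak
{\bf Step 3:} Construction of $Q$ and $\rho$.
\smallbreak

Shrink $T$ so that the projections of $\wt R$ have discrete fibers everywhere. They are then open, and the approximation argument above shows that $\wt R$ is an equivalence relation. The quotient of a normal space by an open equivalence relation with analytic graph is a normal complex space, whose functions are the invariant ones \cite{Ka}. (Here, as the classes are discrete, local charts come from the symmetric functions of nearby equivalent points.) Let $\varpi:\wt T\to Q$ be the quotient map, which is open and has discrete fibers. Put $J=\varpi(F)$.

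For $a\in W^\circ$ near the origin, let $\rho(a)=\varpi(t)$, where $t\in T$ is any point in the class of $a$. By Step 1 this is defined, and $\rho(a)$ approaches $J$ as $a\to0$. It is holomorphic, since $R^\circ\cap(W\times T)\to W$ is locally a finite branched covering. Let $\Lambda$ be the closure of the graph of $\rho$. Its preimage under the open map $\mathrm{id}\times\varpi$ is the closure of $R^\circ\cap(W\times T)$, which is a union of $3$-dimensional components of the preimage of $R$ in $W\times\wt T$. As $\mathrm{id}\times\varpi$ is locally finite, $\Lambda$ is analytic. Over a small neighborhood of the origin it is proper, and it is one-sheeted over $W^\circ$. Since $\rho=\varpi$ on $T\cap W^\circ$, we get (a).

The graph $\Lambda$ is preserved by the flow of the foliation acting on the first factor. So the indeterminacy set of $\rho$ is invariant. It has dimension at most one, hence it meets $T$ at most at the origin. A surface through the origin on which $\rho$ is constant would therefore cut $T$ in a curve on which $\varpi$ is constant, which is impossible. This gives (b), after shrinking $W$. In particular $\Lambda\to Q$ is open.

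Assertion (c) holds for $a\in W^\circ$ by construction. In general, one implication follows from the density of $R^\circ$ and the properness of $\Lambda\to W$, and the other from the openness of $\Lambda\to Q$.

Finally, if $J$ is a curve then $\mathcal E\neq\emptyset$, so $\nul\cap T$ contains a curve. This curve is not invariant, so it lies in a $2$-dimensional component of $\nul$. Conversely, by (c) and (b), $\rho$ maps a surface of $\nul$ non-constantly into $J$.
\end{proof}

We apply this to $\fol$ and $\gol$, shrinking $W$ so that the conclusions hold on $W$ and on $W'=h(W)$. Let $\wh Q,\wh Q'$ be resolutions of $Q,Q'$, and let $\wh J,\wh J'$ be the preimages of $J,J'$. We want to contract $\wh J'$. The difficulty is that $h$ is not known to induce a homeomorphism from $Q$ to $Q'$, so intersection numbers cannot be compared directly. We compare orders of vanishing instead.

Assume that $J$ is a curve. Let $S_i=\{s_i=0\}$ be the $2$-dimensional components of $\nul$, with $s_i$ reduced. By (c), these are exactly the surfaces mapped into $J$. Let $B$ be a divisor supported on $\wh J$. Let $D$ be a prime divisor of the normalization of $\Lambda$ whose image in $\Lambda$ is a product $C\times J_1$, where $C\subset W$ is a curve and $J_1$ is a component of $J$. Viewing $\rho$ as a meromorphic map to $\wh Q$, set
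\[
I_D(B)=\ord_D(\rho^*B)-\sum_i\ord_{S_i}(\rho^*B)\,\ord_D(s_i).
\]
The following lemma also applies to both foliations.

\begin{lema}\label{negativity}
If $B$ is effective and has non-negative degree on every component of $\wh J$, then $I_D(B)\le0$. If $\wh J$ is negative definite and $B$ has negative degree on every component of $\wh J$, then $I_D(B)>0$.
\end{lema}

\begin{proof}
Let $\sigma:\wh W\to W$ be a projective modification, with $\wh W$ smooth, on which $\rho$ becomes a holomorphic map $\wh\rho$ to $\wh Q$. The divisor
\[
G=\wh\rho^{\,*}B-\sigma^*\Big(\sum_i\ord_{S_i}(\rho^*B)\,S_i\Big)
\]
is $\sigma$-exceptional, and its coefficient along $D$ is $I_D(B)$. On curves contracted by $\sigma$ it has the same degree as $\wh\rho^{\,*}B$.

We use the negativity lemma: an exceptional divisor with non-positive degree on all contracted curves is effective, and its support contains every fiber that it meets. See \cite[Lemma 3.39]{K-M}; the proof, by cutting down to a surface, is the same for projective modifications of a germ.

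In the first case $B$ has non-negative degree on every compact curve of $\wh Q$, so $-G$ is effective. In the second case $\wh J$ can be contracted \cite{Gr}, so it contains every compact curve near it. Hence $G$ is effective. For each $c\in C$, the fiber $\sigma^{-1}(c)$ contains a curve mapping onto $J_1$, and $G$ has negative degree on it. Thus the support of $G$ contains $\sigma^{-1}(C)$, and in particular $D$.
\end{proof}

\begin{prop}\label{definite}
If $J'$ is a curve, the intersection matrix of $\wh J'$ is negative definite.
\end{prop}

\begin{proof}
We have $h(\nul)=\nul'$, and a homeomorphism of analytic sets preserves irreducible components and their dimensions. So $J$ is a curve too, and we may write $h(S_i)=S_i'=\{s_i'=0\}$.

We first check that $\wh J$ is negative definite. The first integrals $f,g$ descend from $\wt T$ to $Q$. On $\wh Q$, write the divisor of $f$ as $A_0+A_1$, where $A_0$ has support $\wh J$ and $A_1$ has no component in $\wh J$. If $A_1$ missed $\wh J$, the nearby levels of $f$ would be compact and $g$ would be locally constant on them, contradicting independence. So $A_0$ has non-positive degree on every component of the connected curve $\wh J$, and negative degree on one of them. By Zariski's lemma on quadratic forms, $\wh J$ is negative definite. We can thus choose a divisor $A$ on $\wh J$, with positive coefficients, having negative degree on every component.

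Suppose that $\wh J'$ is not negative definite. Its intersection matrix is irreducible, with non-negative entries off the diagonal. By the Perron--Frobenius theorem, there is a divisor $B$ on $\wh J'$, with positive coefficients, having non-negative degree on every component. These linear inequalities are defined over $\mathbb{Q}$, so the coefficients can be taken to be integers. Put
\[
a_i=\ord_{S_i}(\rho^*A)>0,\qquad b_i=\ord_{S_i'}(\rho'^*B)>0,
\]
and number the surfaces so that $b_1/a_1$ is the largest of the ratios $b_i/a_i$.

Let $J_1$ be the component of $J$ containing $\rho(S_1)$. Since $W$ is smooth, the exceptional set of the normalization of $\Lambda$ over $W$ has pure codimension one (van der Waerden's purity theorem). So $\{0\}\times J_1$ lies in an irreducible surface of $\Lambda$ projecting onto a curve $C\subset W$. The fibers of this surface are compact curves near $J$, hence contained in $J$. Therefore the surface is $C\times J_1$, and $C$ is invariant by (b).

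Take a general point $x_0\in S_1$. Then $\rho$ is holomorphic at $x_0$, $\rho'$ is holomorphic at $h(x_0)$, and their values are smooth points of $Q,J$ and of $Q',J'$, respectively. Near $x_0$, the maps $\rho$ and $\rho'\circ h$ are open and, by (c), have the same fibers. They therefore induce a homeomorphism $\bar h:O\to O'$ between neighborhoods of these two values. It takes $J$ to $J'$, because $h(\nul)=\nul'$. By (c) again, $\rho'(h(a))=\bar h(\rho(a))$ for \emph{every} $a\in W^\circ$ with $\rho(a)\in O$, and similarly for the inverse maps. Taking closures, we obtain a homeomorphism
\[
h\times\bar h:\ \Lambda\cap(W\times O)\longrightarrow\Lambda'\cap(W'\times O').
\]
In particular $\Lambda'$ contains $h(C)\times J_1'$, where $J_1'$ is the component of $J'$ through $\rho'(h(x_0))$.

Let $w,w'$ be reduced local equations of $J,J'$ in $O,O'$. Along a small loop, the winding number of $s_i$ is the linking number with $S_i$, and that of $w$ is the linking number with $J$. The homeomorphisms $h$ and $\bar h$ preserve these numbers up to sign. Using a meridian of $S_1$ near $x_0$, we get $\ord_{S_1}(w)=\ord_{S_1'}(w')$.

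Now choose a point of $C\times(J_1\cap O)$ which is general and whose image is general as well. Near this point, the complement of $C\times J_1$ in $\Lambda$ is a disjoint union of polydiscs with a coordinate hyperplane removed, one for each branch of $\Lambda$. The same holds for $\Lambda'$. Let $D'$ be a divisor of the normalization of $\Lambda'$ over $h(C)\times J_1'$. A small meridian of $D'$ then corresponds to a loop homotopic to a multiple of a meridian of some divisor $D$ over $C\times J_1$. Hence, for some integer $n>0$,
\[
\ord_{D'}(w')=n\ord_D(w),\qquad \ord_{D'}(s_i')=n\ord_D(s_i)\quad\text{for all }i.
\]

Set $\eta=\ord_D(w)/\ord_{S_1}(w)$ and $m_i=\ord_D(s_i)\geq0$. Then $\ord_D(\rho^*A)=a_1\eta$ and $\ord_{D'}(\rho'^*B)=n\,b_1\eta$. Lemma~\ref{negativity} gives $I_D(A)>0$ and $I_{D'}(B)\le0$, so that
\[
b_1\eta\ \le\ \sum_ib_im_i\ \le\ \frac{b_1}{a_1}\sum_ia_im_i\ <\ b_1\eta .
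\]
This contradiction proves the proposition.
\end{proof}

We can now prove the results stated in the Introduction.

\begin{proof}[Proof of Theorem~\ref{main}]
If $\fol$ is not stationary, apply Proposition~\ref{twist}. Suppose that it is stationary, and let $\gol$ be topologically equivalent to it. Either $J'$ is a point or, by Proposition~\ref{definite} and Grauert's criterion \cite{Gr}, the curve $\wh J'$ contracts to a point of a normal surface. In both cases there are two holomorphic functions near $\wh J'$ with generically independent differentials. Their compositions with $\rho'$ are bounded meromorphic functions near the origin, hence holomorphic. They are constant on the leaves of $\gol$, and they are independent because $\rho'$ has generic rank two.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{positive}]
In the first case $\Phi^{-1}(0)$ contains no surface, and $Xl$ vanishes identically on none of its branches. So no blow-up is needed in Section~\ref{seclocal}. Then $K$ is a single point, which is trivially good, and $\fol$ is stationary by Proposition~\ref{good}.

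For a diagonal linear field with integer eigenvalues, the squared norm along an orbit is a convex function of the real part of the time. So every orbit meets every ball centered at the origin in a connected set, and $R_U$ has the same germ for all such balls. By monotonicity, the foliation is stationary. In both cases Theorem~\ref{main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{isolated}]
At a singular point other than the origin, every non-zero coordinate would equal $L/8$. Some of the numbers $3,3,4$ would then add up to $8$, which is not the case. So the singularity is isolated. A direct computation shows that
\[
x^3yz^2(y-z)^2,\qquad xy^3z^2(x-z)^2,\qquad \Psi=\frac{(x-y)^2}{x^5y(y-z)^4}
\]
are first integrals. The first two are independent, since they are homogeneous of the same degree and not proportional. By Theorem~\ref{main}, it suffices to show that the foliation is not stationary.

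For $c>0$, consider the invariant curve $\{z=0,\ (x-y)^2=c(xy)^5\}$. Setting $y=ux$, it becomes $c\,x^8u^5=(1-u)^2$. So it is irreducible, and it has two branches at the origin, both tangent to $\{x=y\}$. Where $y/x$ is close to $1$, the function $\Psi$ has the single-valued square root
\[
\psi=\frac{x-y}{x^3(y-z)^2\sqrt{y/x}}\,,
\]
which equals $\sqrt c$ on one branch and $-\sqrt c$ on the other.

Let $U$ be any neighborhood of the origin. By homogeneity, for large $c$ the two punctured branches lie on the same leaf of $U$. Thus $R_U$ contains pairs $(a,b)$, arbitrarily close to $(0,0)$, with $\psi(a)=\sqrt c=-\psi(b)$. Choose $V\subset U$ so small that $|\Psi|<2c$ implies $|x-y|^2\le|xy|/100$ on $V$. The planes $\{x=0\}$, $\{y=0\}$ and $\{y=z\}$ are invariant. On every leaf of $V$ off these planes on which $|\Psi|<2c$, the function $\psi$ is single-valued, hence constant. So none of the pairs $(a,b)$ belongs to $R_V$, and the foliation is not stationary.
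\end{proof}

\end{document}
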